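# Linear Secret Sharing Schemes of Optimal Order for Almost All Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a secret sharing scheme on a graph, every vertex holds a share, adjacent vertices can recover the secret, and independent sets learn nothing. The main cost is the information ratio, the size of the largest share divided by the size of the secret. Its order of magnitude for a typical graph on $n$ vertices has remained open. The known upper bound is $\tilde O(\log^2 n)$, while the known lower bounds are $\Omega(\sqrt{\log n})$ for linear schemes and $\Omega(\log\log n)$ for arbitrary schemes.

We describe linear schemes by rank conditions on a family of subspaces. We satisfy these conditions with weighted versions of the digit subspaces used in linear coded caching. This gives every graph a linear scheme whose information ratio is at most its independence number. We then prove a matching lower bound for random graphs, so the optimal ratio of linear schemes is $\Theta(\log n)$ for almost all graphs. For arbitrary schemes we prove the lower bound $\Omega(\log n/\log\log n)$. The same arguments determine the linear cost of robust conditional disclosure of secrets up to a constant factor.

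**Index Terms.** Secret sharing, information ratio, random graphs, rank conditions, linear coded caching.

## I. Introduction

Secret sharing distributes a file among several parties so that only designated coalitions can open it [1]. Threshold rules can be enforced with shares no longer than the file, but other rules need longer shares. The smallest possible overhead is called the *information ratio* of the rule.

Graphs give the basic model for studying this overhead. The parties are the vertices, and a coalition is authorized exactly when it contains an edge. In this paper we ask how large the information ratio of a typical graph is. The secret may be arbitrarily long, and a *linear* scheme may treat it as a vector of field elements. Such schemes are also called multi-linear.

### A. Prior work

Two kinds of results bear on the question.

**Upper bounds:** Stinson [2] obtained the ratio $(d+1)/2$ for graphs of maximum degree $d$. The decomposition of Erdős and Pyber [3] gives $O(n/\log n)$ for all graphs on $n$ vertices. Later progress came from conditional disclosure of secrets (CDS) [4]. Applebaum and Arkis [5] constructed CDS protocols with constant ratio for long secrets. Applebaum, Beimel, Nir and Peter [6] made them secure against $t$ uses of the same randomness, at a cost linear in $t$ up to logarithmic factors.

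Beimel and Farràs [7] combined these protocols with the fact that a random graph has only small independent sets. They obtained linear schemes of ratio $\tilde O(\log^2 n)$ for almost all graphs. This is the work closest to ours. The recent CDS protocol of [8] for one-bit secrets has cost $2^{O((\log\log n)^2)}$ on domains of size $n$, which does not improve that bound.

**Lower bounds:** There are explicit graphs on $m$ vertices with ratio $\Omega(\log m)$ [9], [10], and explicit graphs on which linear schemes need $\Omega(\sqrt m)$ [11], [12]. A random graph contains any prescribed graph on $\log n$ vertices as an induced subgraph with high probability. For almost all graphs this yields $\Omega(\log\log n)$ in general and $\Omega(\sqrt{\log n})$ for linear schemes (see [7]).

Table I compares these bounds with ours.

**Table I.** Information ratio of almost all graphs on $n$ vertices

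| Results | Upper bound (linear schemes) | Lower bound, linear schemes | Lower bound, arbitrary schemes |
|---|---|---|---|
| [3] | $O(n/\log n)$ | – | – |
| [7], [9]–[12] | $\tilde O(\log^2 n)$ | $\Omega(\sqrt{\log n})$ | $\Omega(\log\log n)$ |
| Theorem 5 | $2\log n$ | $\Omega(\log n)$ | $\Omega(\log n/\log\log n)$ |

Our starting point is the work of Cheng, Li, Tang and Wei [13] on coded caching. They replace a combinatorial placement by subspaces subject to rank conditions. They build these subspaces from the digits of a $q$-ary index, as is also done for regenerating codes in [14]. We carry both steps over to secret sharing.

Our contributions are the following. First, we express linear schemes on graphs by two conditions on subspaces. Second, we give each vertex its own digit and let its coefficients depend on the digits of its non-neighbors. The resulting ratio is at most the independence number, for every graph. Third, we prove lower bounds that average over all copies of small patterns in the graph instead of planting one hard subgraph. They settle the linear case up to a constant factor, and the general case up to a factor $O(\log\log n)$. Finally, we apply the results to robust CDS.

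Section II fixes the model, and Section III gives the algebraic description. Section IV contains the construction and Section V the lower bounds. Section VI treats robust CDS, and Section VII concludes. Three proofs are placed in the appendices.

## II. Problem formulation and preliminaries

Let $G$ be a graph on $n\ge2$ vertices with independence number $\alpha(G)$. Logarithms are to base 2. A property holds for *almost all* graphs if a uniformly random graph on $n$ labelled vertices has it with probability $1-o(1)$.

**Definition 1:** Let $t\ge1$. A *$t$-private scheme* on $G$ consists of a secret $\mathbf s$ with $H(\mathbf s)>0$ and shares $X_v$, all taking finitely many values, with the following properties.

- Recovery: $H(\mathbf s\mid X_u,X_v)=0$ for every edge $uv$.
- Privacy: $I(\mathbf s;X_J)=0$ for every independent set $J$ with $|J|\le t$, where $X_J=(X_v)_{v\in J}$.

Its *ratio* is $\max_v H(X_v)/H(\mathbf s)$. A *secret sharing scheme* on $G$ is an $\alpha(G)$-private scheme.

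A scheme is *linear* if, over some finite field $\mathbb F$,
$$X_v=\mathbf S_v\mathbf r+\mathbf B_v\mathbf s ,\tag{1}$$
where $\mathbf s\in\mathbb F^F$ and $\mathbf r\in\mathbb F^D$ are independent uniform column vectors. Let $\sigma(G)$ be the infimum of the ratios of all secret sharing schemes on $G$. Let $\lambda(G)$ be the infimum over linear ones. Thus $\sigma(G)\le\lambda(G)$.

### A. Generic graphs

The lower bounds use a single property of random graphs.

**Definition 2:** A graph $G$ is *$t$-generic* if the following holds for all disjoint vertex sets $A,B$ with $|A|+|B|<t$. The number of vertices outside $A\cup B$ that are adjacent to all of $A$ and to none of $B$ is
$$(1\pm t^{-10})\,n\,2^{-|A|-|B|}.$$

A *copy* of a graph $P$ is an injective map from its vertices into those of $G$ that preserves adjacency and non-adjacency. We write $\mathbb E_P$ for expectation over a uniformly random copy, and we identify the vertices of $P$ with their images.

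**Lemma 1:**

(I) Almost all graphs satisfy $\alpha(G)\le2\log n$ and are $t$-generic for every $2\le t\le\frac12\log n$.

(II) Let $G$ be $t$-generic, let $P$ have at most $t$ vertices, and let $P'$ be an induced subgraph of $P$. If $\phi$ depends only on the copy of $P'$ and $|\phi|\le t^2$, then
$$\mathbb E_P\,\phi=\mathbb E_{P'}\,\phi+O(t^{-7}).$$

The proof is in Appendix A. We also use the fact that the uniform distribution on copies of $P$ is invariant under the automorphisms of $P$. All implied constants are absolute.

## III. Linear secret sharing schemes

Let $\mathcal S_v\subseteq\mathbb F^D$ be the row space of $\mathbf S_v$, and put $\mathcal S_J=\sum_{v\in J}\mathcal S_v$. The next statement plays the role of the rank criterion of [13]. For CDS it appears in [15] as noise and signal alignment.

**Theorem 1:** The shares (1) form a $t$-private scheme on $G$ if and only if there are linear maps $b_v:\mathcal S_v\to\mathbb F^F$, with $b_v(\mathbf c\mathbf S_v)=\mathbf c\mathbf B_v$ for all row vectors $\mathbf c$, that satisfy the following conditions.

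- (P) For every independent set $J$ with $|J|\le t$, the maps $b_v$, $v\in J$, have a common linear extension $b_J$ to $\mathcal S_J$.
- (R) For every edge $uv$, the map $\partial_{uv}=b_u-b_v$ has rank $F$ on $\mathcal S_u\cap\mathcal S_v$.

The ratio of the scheme is $\max_v\dim\mathcal S_v/F$.

*Proof.* Let $\mathcal X_v$ be the row space of $(\mathbf S_v\ \ \mathbf B_v)$, and let $\mathcal X_J=\sum_{v\in J}\mathcal X_v$. Measured in field symbols,
$$I(\mathbf s;X_J)=\dim\mathcal X_J-\dim\mathcal S_J=\dim\{\mathbf y:(\mathbf 0,\mathbf y)\in\mathcal X_J\}.$$
Hence $J$ learns nothing exactly when $\mathcal X_J$ is the graph of a linear map on $\mathcal S_J$. For single vertices this defines $b_v$ and gives $\dim\mathcal X_v=\dim\mathcal S_v$. For larger sets it is (P).

Moreover, $(\mathbf 0,\mathbf y)\in\mathcal X_u+\mathcal X_v$ exactly when $\mathbf y=b_u(\mathbf x)-b_v(\mathbf x)$ for some $\mathbf x\in\mathcal S_u\cap\mathcal S_v$. So recovery is equivalent to (R). ∎

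**Remark 1:** Let $uv$ be an edge, and let $J\cup\{u\}$ and $J\cup\{v\}$ be independent sets of size at most $t$. By (P), both $b_u$ and $b_v$ agree with $b_J$ on $\mathcal S_u\cap\mathcal S_v\cap\mathcal S_J$. Therefore
$$\partial_{uv}(\mathcal S_u\cap\mathcal S_v\cap\mathcal S_J)=0.\tag{2}$$

**Example 1:** Let $G$ be the single edge $01$, let $F=1$ and $D=4$, and work over $\mathbb F_2$. With unit row vectors $\mathbf e_i$, take
$$\mathbf S_0=\begin{pmatrix}\mathbf e_0+\mathbf e_1\\ \mathbf e_2+\mathbf e_3\end{pmatrix},\qquad
\mathbf S_1=\begin{pmatrix}\mathbf e_0+\mathbf e_2\\ \mathbf e_1+\mathbf e_3\end{pmatrix}.$$
These are two of the caching matrices in [13, Example 3]. Their row spaces share the vector $\mathbf e_0+\mathbf e_1+\mathbf e_2+\mathbf e_3$. The shares are
$$X_0=(r_0+r_1,\ r_2+r_3),\qquad X_1=(r_0+r_2+s,\ r_1+r_3).$$
Each share is uniform whatever the secret is, and the four symbols add up to $s$.

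For a construction it is enough to design the matrices $\mathbf S_v$. We use the standard fact that a nonzero polynomial of total degree less than $|\mathbb F|$ takes a nonzero value over $\mathbb F$.

**Lemma 2:** Suppose that $Z\times D$ matrices $\mathbf S_v$ over $\mathbb F$ satisfy
$$\dim\mathcal S_J=|J|\,Z\quad\text{for all independent sets $J$ with $|J|\le t$},\tag{3}$$
$$\dim(\mathcal S_u\cap\mathcal S_v)\ge F\quad\text{for all edges $uv$}.\tag{4}$$
If $|\mathbb F|>\max\{n,\binom n2F\}$, then $G$ has a $t$-private linear scheme of ratio $Z/F$.

*Proof.* For each edge $uv$, let the rows of $\mathbf T_{uv}$ be $F$ independent vectors of $\mathcal S_u\cap\mathcal S_v$. The product of the determinants $\det(\mathbf T_{uv}\mathbf A)$ is a nonzero polynomial of degree at most $\binom n2F$ in the entries of a $D\times F$ matrix $\mathbf A$. Choose $\mathbf A$ so that it does not vanish.

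Choose distinct elements $\beta_v\in\mathbb F$ and set
$$X_v=\mathbf S_v(\mathbf r+\beta_v\mathbf A\mathbf s).$$
Then $b_v(\mathbf x)=\beta_v\mathbf x\mathbf A$. Condition (P) holds because the sums in (3) are direct. Condition (R) holds because $(\beta_u-\beta_v)\mathbf T_{uv}\mathbf A$ is invertible. ∎

## IV. A new construction of linear secret sharing schemes

### A. Intuitions

Suppose first that every $\mathcal S_v$ is spanned by unit vectors, as in uncoded cache placement, and that $t\ge2$. By (3), the vertices holding a given unit vector form a clique. Summing (4) over the edges then shows that $Z/F$ is at least the average degree divided by the clique number. For a random graph this is of order $n/\log n$. So coded subspaces are needed.

Index the coordinates by words $z=(z_0,\dots,z_{n-1})\in[0,q)^n$, with one digit for each vertex. A *$v$-line* is a set of $q$ words that agree outside digit $v$. The subspaces of [13] take one vector from each $v$-line, either a fixed unit vector or the sum of all $q$ unit vectors. Each has dimension $q^{n-1}$, and two that belong to different digits meet in dimension $q^{n-2}$. Thus (4) holds for every pair of vertices.

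We must keep these intersections on the edges and remove all dependencies inside independent sets. To do so, we let the vector chosen on a $v$-line vary with the digits of the non-neighbors of $v$.

### B. New construction

**Construction 1:** Let $q\ge2$, and let the vertex set of $G$ be $[0,n)$. For each vertex $v$, choose a weight function $\omega_v:[0,q)^n\to\mathbb F$ that does not depend on $z_u$ for any neighbor $u$ of $v$. The matrix $\mathbf S_v$ has $q^n$ columns, and for each $v$-line $L$ it has the row
$$\sum_{z\in L}\omega_v(z)\,\mathbf e_z .$$

**Example 2:** Let $n=q=2$, and identify $z$ with $z_0+2z_1$. Weights equal to 1 give the matrices of Example 1. If the two vertices are non-adjacent, then $\omega_1$ may depend on $z_0$. We may therefore replace the row $\mathbf e_1+\mathbf e_3$ by $\mathbf e_1+\gamma\mathbf e_3$. For $\gamma\ne1$, the four rows of $\mathbf S_0$ and $\mathbf S_1$ are linearly independent.

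**Lemma 3:** If $|\mathbb F|>(2q)^n$, the weights in Construction 1 can be chosen so that (3) and (4) hold with
$$t=q,\qquad Z=q^{n-1},\qquad F=q^{n-2}.$$

The proof is in Appendix B. Since $(2q)^n\ge\max\{n,\binom n2q^{n-2}\}$, Lemma 2 applies over the same field.

**Theorem 2:** For every graph $G$ and every integer $q\ge2$, there is a $q$-private linear scheme on $G$ of ratio $q$. In particular,
$$\lambda(G)\le\alpha(G).$$

*Proof.* The first claim follows from Lemmas 2 and 3. For the second, take $q=\alpha(G)$. If $\alpha(G)=1$, use the 2-out-of-$n$ scheme of [1]. ∎

**Remark 2:**

- We can take $\mathbb F=\mathbb F_{2^e}$ with $e=\lfloor n\log(2q)\rfloor+1$. The scheme is then also linear over $\mathbb F_2$. Its secret has $e\,q^{n-2}$ bits, so the result concerns long secrets.
- The ratio does not depend on the number of vertices. For example, the complement of every triangle-free graph has ratio at most 2.
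- The proof of Lemma 3 borrows two ideas. One is the modular sum strategy for hat guessing [16]. The other is that generic local subspaces attain every rank that a special choice attains. This principle is used for quantum satisfiability in [17], [18].

## V. Lower bounds

### A. Linear schemes

Fix a $t$-private linear scheme on a $t$-generic graph, with ratio at most $a\le t$. For subspaces $\mathcal A,\mathcal B$, write
$$d(\mathcal A\mid\mathcal B)=\frac{\dim(\mathcal A+\mathcal B)-\dim\mathcal B}{F}.$$

We will repeatedly pass to subspaces of the shares that retain most of the rank of the maps $\partial_{uw}$. At the same time, these subspaces will be absorbed into the span of an independent set. This eventually contradicts (2). Taking intersections in this way is the common information method of [19].

**Definition 3:** A *frame* consists of the following data.

- A graph $P$ with at most $t-2$ vertices, an independent set $J$ of $P$, and two vertex sets $A_L,A_R$ of $P$ disjoint from $J$.
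- Two rules that assign subspaces to vertices, as follows. Given a copy of $P$, a vertex outside the copy is *left* if its neighborhood in the copy is exactly $A_L$. It is *right* if that neighborhood is exactly $A_R$. The rules assign a subspace $\mathcal L_u\subseteq\mathcal S_u$ to each left vertex $u$ and a subspace $\mathcal R_w\subseteq\mathcal S_w$ to each right vertex $w$. Each subspace depends only on the copy of $P$ and on that vertex.

Let $P+u$ and $P+w$ be $P$ with one left or one right vertex added. Let $P+uw$ be $P$ with both added and joined by an edge. The *parameters* of the frame are
$$\ell=\mathbb E_{P+u}\,d(\mathcal L_u\mid\mathcal S_J),\qquad
\rho=\mathbb E_{P+w}\,d(\mathcal R_w\mid\mathcal S_J),$$
$$\kappa=\frac1F\,\mathbb E_{P+uw}\dim\partial_{uw}(\mathcal L_u\cap\mathcal R_w).$$

In $P+uw$, the sets $J\cup\{u\}$ and $J\cup\{w\}$ are independent. By (2), the rank of $\partial_{uw}$ on $\mathcal L_u\cap\mathcal R_w$ is at most $F\,d(\mathcal L_u\cap\mathcal R_w\mid\mathcal S_J)$. This is at most $F\,d(\mathcal L_u\mid\mathcal S_J)$. Lemma 1(II) therefore gives
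$$\kappa\le\ell+O(t^{-7})\tag{5}$$
for every frame.

**Lemma 4:** Suppose that a frame has $p$ vertices and parameters $\ell,\rho,\kappa$. Let $k\ge1$ be an integer with $p+4k\le t-2$. Then there is a frame with $p+4k$ vertices whose parameters satisfy
$$\ell'\le\ell,\qquad \rho'\le\frac\rho4,\qquad \kappa'\ge\kappa-\frac{\ell}{k+1},$$
each up to an additive error $O(t^{-7})$. The same holds with left and right interchanged.

The proof is in Appendix C.

**Theorem 3:** For all sufficiently large $t$, every $t$-private linear scheme on a $t$-generic graph has ratio greater than $t/300$. This holds over every finite field and for every secret length.

*Proof.* Suppose that the ratio is at most $a=t/300$. Start with the empty graph $P$ and the rules $\mathcal L_v=\mathcal R_v=\mathcal S_v$. Then $\ell,\rho\le a$, and $\kappa=1$ by (R).

Put $r=\lceil\log_4(2a)\rceil$. For $i=0,\dots,r-1$, perform a round consisting of Lemma 4 followed by its mirror image, both with
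$$k_i=\lfloor16a\,2^{-i}\rfloor .$$
Here $k_i\ge1$, since $2^i<\sqrt{2a}$ and $a$ is large. The total number of vertices added is at most
$$8\sum_i k_i\le256a\le t-2,$$
so every application is allowed.

There are $O(\log t)$ applications, so the accumulated errors are $o(1)$. Up to these errors, $\ell,\rho\le a4^{-i}$ at the start of round $i$. That round lowers $\kappa$ by at most
$$2\cdot\frac{a4^{-i}}{16a\,2^{-i}}=\frac{2^{-i}}8 .$$
After the last round we have $\kappa\ge\frac34-o(1)$ and $\ell\le\frac12+o(1)$. This contradicts (5). ∎

### B. Arbitrary schemes

General random variables have no intersections, so we need another argument. We first force adjacent shares to be correlated. We then amplify this correlation over complete bipartite graphs of doubling size. The losses are controlled by conditioning on an independent set of random size, a device familiar from correlation rounding [20].

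**Theorem 4:** For all sufficiently large $t$, every $t$-private scheme on a $t$-generic graph has ratio at least $t/(2\log t)$.

*Proof.* Let the ratio be $a$. We may assume that $a\le t$. Measure all entropies in units of $H(\mathbf s)$, and put
$$T=\lfloor t/2\rfloor,\qquad r=\lfloor\log(t/4)\rfloor .$$

Let $0\le\tau<T$ and $1\le x,y\le2^r$. Let $P$ be the complete bipartite graph with sides $U,W$ of sizes $x,y$, together with a set $J$ of $\tau$ isolated vertices. It has at most $t$ vertices. Define
$$M_\tau(x,y)=\mathbb E_P\,I(X_U;X_W\mid X_J,\mathbf s).$$
Define $C_\tau(x)$ in the same way, with $|U|=|W|=x$ and no edges at all.

*Step 1: one edge.* Let $U=\{u\}$ and $W=\{w\}$ be adjacent. The sets $J$, $J\cup\{u\}$ and $J\cup\{w\}$ learn nothing about $\mathbf s$, while $J\cup\{u,w\}$ determines it. Expanding into joint entropies gives
$$I(X_u;X_w\mid X_J,\mathbf s)=I(X_u;X_w\mid X_J)+1 .$$
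Hence
$$M_\tau(1,1)\ge1.\tag{6}$$

*Step 2: doubling.* For any random variables, the chain rule gives
$$I(A,A';B\mid Y)\ge I(A;B\mid Y)+I(A';B\mid Y)-I(A;A'\mid Y).$$
Let $2x\le2^r$. Split a side of size $2x$ into two halves, apply this inequality, and use Lemma 1(II). Up to errors $O(t^{-7})$, we obtain
$$M_\tau(2x,x)\ge2M_\tau(x,x)-C_\tau(x),$$
$$M_\tau(2x,2x)\ge2M_\tau(2x,x)-C_\tau(x).$$
Consequently
$$\frac{M_\tau(2x,2x)}{(2x)^2}\ge\frac{M_\tau(x,x)}{x^2}-\frac{3\,C_\tau(x)}{4x^2}-O(t^{-7}).\tag{7}$$

Apply (7) for $x=1,2,4,\dots,2^{r-1}$. By (6) and the bound $M_\tau(2^r,2^r)\le a2^r$,
$$1\le\frac a{2^r}+\frac34\sum_{j=0}^{r-1}\frac{C_\tau(2^j)}{4^j}+o(1).\tag{8}$$

*Step 3: averaging over $\tau$.* Let $f(m)$ be the expectation of $H(X_K\mid\mathbf s)$ over a uniformly random independent set $K$ of size $m$. Fix $x=2^j$ with $j<r$, and put
$$\delta_\tau=f(\tau+x)-f(\tau).$$
By Lemma 1(II), up to errors $O(t^{-7})$,
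$$0\le\delta_\tau\le xa,\qquad C_\tau(x)=\delta_\tau-\delta_{\tau+x}.$$
The sum over $\tau$ telescopes:
$$\sum_{\tau=0}^{T-1}C_\tau(x)=\sum_{\tau=0}^{x-1}\delta_\tau-\sum_{\tau=T}^{T+x-1}\delta_\tau+O(t^{-6})\le x^2a+O(t^{-6}).$$
Averaging (8) over $\tau$ now gives
$$1\le\frac a{2^r}+\frac{3ra}{4T}+o(1).$$
Since $2^r>t/8$ and $r\le\log t$, it follows that $a\ge(\frac23-o(1))\,t/\log t$. ∎

We can now state the main result.

**Theorem 5:** Almost all graphs $G$ on $n$ vertices satisfy
$$\frac{\log n}{700}\le\lambda(G)\le2\log n
\qquad\text{and}\qquad
\frac{\log n}{4\log\log n}\le\sigma(G)\le2\log n .$$

*Proof.* By Lemma 1(I), we may assume that $\alpha(G)\le2\log n$ and that $G$ is $t$-generic for $t=\lfloor\frac12\log n\rfloor$. Theorem 2 gives the upper bounds. Every secret sharing scheme on $G$ is $t$-private, so Theorems 3 and 4 give the lower bounds. ∎

## VI. Robust conditional disclosure of secrets

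In a CDS protocol for a predicate $g:[0,N)\times[0,N)\to\{0,1\}$, two servers know a secret $\mathbf s$ and common randomness. On inputs $x$ and $y$, they send messages $Y_x$ and $Y'_y$ to a referee who knows the inputs. The messages must determine $\mathbf s$ whenever $g(x,y)=1$.

The protocol is *$t$-robust* [6] if $(Y_A,Y'_B)$ is independent of $\mathbf s$ whenever $|A|,|B|\le t$ and $g$ vanishes on $A\times B$. Its ratio is the largest entropy of a message divided by $H(\mathbf s)$. It is linear if the messages have the form (1).

**Corollary 1:** Every predicate has a linear $t$-robust protocol of ratio $2t$. For sufficiently large $t$ and every $N\ge4^t$, there is a predicate for which:

- every linear $t$-robust protocol has ratio at least $t/600$;
- every $t$-robust protocol has ratio at least $t/(4\log t)$.

*Proof.* For the first claim, apply Theorem 2 with $q=2t$ to the bipartite graph of $g$. Each server sends the share of its input.

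For the lower bounds, let $g$ be the adjacency predicate of a $t$-generic graph $G$ on $N$ vertices. Such a graph exists by Lemma 1(I). Give vertex $v$ the pair $(Y_v,Y'_v)$. Since $g$ vanishes on $J\times J$ for every independent set $J$, this is a $t$-private scheme on $G$. Its ratio is at most twice that of the protocol, and it is linear if the protocol is. Now apply Theorems 3 and 4. ∎

Thus the worst-case linear cost of $t$-robustness is $\Theta(t)$. For nonlinear protocols, as for $\sigma(G)$, our bounds do not quite meet.

**Open problem:** Is $\sigma(G)=\Theta(\log n)$ for almost all graphs, or can nonlinear schemes save an unbounded factor? By Theorem 5, the saving is at most $O(\log\log n)$.

## VII. Conclusion

We adapted the rank conditions and digit subspaces of linear coded caching to secret sharing on graphs. This gave every graph a linear scheme of ratio at most its independence number. For almost all graphs, we showed that the scheme is optimal among linear schemes up to a constant factor. Among all schemes it is optimal up to a factor $O(\log\log n)$. Removing that factor and finding the leading constant remain open.

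## Appendix A: Proof of Lemma 1

(I) Let $k=\lceil2\log n\rceil$. The expected number of independent sets of size $k$ is
$$\binom nk2^{-k(k-1)/2}\le\frac{2^{k/2}}{k!}=o(1).$$
This gives the bound on $\alpha(G)$.

Now fix disjoint sets $A,B$ with $j=|A|+|B|\le\frac12\log n-1$. The count in Definition 2 is binomial with mean $(n-j)2^{-j}\ge\sqrt n$. By the Chernoff bound, it differs from its mean by a fraction greater than $\frac12(\log n)^{-10}$ with probability at most
$$2\exp\!\big(-\sqrt n/(12\log^{20}n)\big).$$
There are only $\exp(O(\log^2n))$ pairs $(A,B)$. Also, replacing $n-j$ by $n$ causes a relative error $O(\log n/n)$. A union bound proves the claim for all the stated values of $t$.

(II) Extend a copy of $P'$ to a copy of $P$ one vertex at a time, in a fixed order. At each step, Definition 2 determines the number of choices up to a factor $1\pm t^{-10}$, regardless of the earlier choices.

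Hence all copies of $P'$ have the same positive number of extensions, up to a factor $1+O(t^{-9})$. The restriction of a uniform copy of $P$ is therefore within total variation distance $O(t^{-9})$ of a uniform copy of $P'$. Multiplying by the bound on $|\phi|$ finishes the proof. ∎

## Appendix B: Proof of Lemma 3

Regard the free values of the functions $\omega_v$ as indeterminates.

*Condition (3).* Fix a nonempty independent set $J$ with $|J|\le q$, and an injection $\iota:J\to[0,q)$. For $v\in J$, consider the special weights
$$\omega_v(z)=\begin{cases}1,&\text{if }\sum_{u\in J}z_u\equiv\iota(v)\pmod q,\\0,&\text{otherwise.}\end{cases}$$
They are allowed, because $J$ contains no neighbor of $v$.

Each $v$-line contains exactly one word of weight 1. So the rows of $\mathbf S_v$ are the unit vectors $\mathbf e_z$ with $\sum_{u\in J}z_u\equiv\iota(v)$. For different $v\in J$, these sets of unit vectors are disjoint. The matrix obtained by stacking $\mathbf S_v$, $v\in J$, therefore has full row rank for these weights.

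It follows that some maximal minor of the stacked matrix is a nonzero polynomial in the indeterminates. Its degree is $|J|q^{n-1}\le q^n$. Multiply one such minor for each $J$. The product is nonzero and has degree at most $(2q)^n<|\mathbb F|$. We choose weights at which it does not vanish, and (3) holds for all $J$ at once. In particular, every row of every $\mathbf S_v$ is nonzero.

*Condition (4).* Let $uv$ be an edge. Partition $[0,q)^n$ into $q^{n-2}$ planes, each consisting of the words that agree outside digits $u$ and $v$. For a plane $\Pi$, put
$$\mathbf x_\Pi=\sum_{z\in\Pi}\omega_u(z)\,\omega_v(z)\,\mathbf e_z .$$
Since $u$ and $v$ are adjacent, $\omega_v$ is constant on each $u$-line. Thus $\mathbf x_\Pi$ is a linear combination of rows of $\mathbf S_u$. By symmetry, it also lies in $\mathcal S_v$.

On $\Pi$, the weight $\omega_u$ is a nonzero function of $z_u$ alone, and $\omega_v$ is a nonzero function of $z_v$ alone. Hence $\mathbf x_\Pi\ne\mathbf 0$. These $q^{n-2}$ vectors have disjoint supports, so they are linearly independent. This proves (4). ∎

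## Appendix C: Proof of Lemma 4

For any subspaces $\mathcal Y_0,\dots,\mathcal Y_m$ and $\mathcal Z$,
$$\sum_{j=0}^m d\Big(\mathcal Y_j\ \Big|\ \mathcal Z+\sum_{i\ne j}\mathcal Y_i\Big)\le d\Big(\sum_{j=0}^m\mathcal Y_j\ \Big|\ \mathcal Z\Big).\tag{9}$$
Indeed, the $j$th term does not decrease if we keep only the indices $i<j$ in its condition. The resulting terms add up to the right side.

*The new frame.* Form $P'$ from $P$ by adding four disjoint blocks $T_0,T_1,T_2,T_3$ of $k$ vertices each. Every new vertex has neighborhood $A_R$, and there are no edges among the new vertices. Put
$$J'=J\cup T_1\cup T_2\cup T_3,\qquad A_L'=A_L\cup T_0,\qquad A_R'=A_R .$$
Then $J'$ is independent and is disjoint from $A'_L$ and $A'_R$.

A copy of $P'$ contains a copy of $P$. With respect to the latter, all block vertices and all new right vertices are right, and all new left vertices are left. Their old subspaces are therefore defined. Write
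$$\mathcal Z=\mathcal S_J,\qquad \mathcal Z'=\mathcal S_{J'},\qquad \mathcal R_T=\sum_{x\in T}\mathcal R_x .$$
The new rules are
$$\mathcal L'_u=\mathcal L_u,\qquad \mathcal R'_w=\mathcal R_w\cap(\mathcal Z+\mathcal R_{T_0}).$$
Below we omit the errors $O(t^{-7})$ that arise from a bounded number of uses of Lemma 1(II).

*The parameter $\ell'$.* Since $\mathcal Z\subseteq\mathcal Z'$, we have $\ell'\le\ell$.

*The parameter $\rho'$.* In a copy of $P'+w$, define
$$\mathcal Y_j=\mathcal R_w\cap(\mathcal Z+\mathcal R_{T_j}),\qquad 0\le j\le3 .$$
Then $\mathcal R'_w=\mathcal Y_0$, and $\mathcal Z+\mathcal Y_1+\mathcal Y_2+\mathcal Y_3\subseteq\mathcal Z'$. Hence
$$d(\mathcal R'_w\mid\mathcal Z')\le d(\mathcal Y_0\mid\mathcal Z+\mathcal Y_1+\mathcal Y_2+\mathcal Y_3).$$

The four blocks can be permuted by automorphisms of $P'+w$ that fix $P$ and $w$. So the four terms on the left of (9) have the same expectation. All the $\mathcal Y_j$ lie in $\mathcal R_w$, so the right side of (9) is at most $d(\mathcal R_w\mid\mathcal Z)$. This gives $\rho'\le\rho/4$.

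*The parameter $\kappa'$.* In a copy of $P'+uw$, put
$$\mathcal D_x=\mathcal L_u\cap\mathcal R_x,\qquad x\in T_0\cup\{w\}.$$
Then $\mathcal L'_u\cap\mathcal R'_w=\mathcal D_w\cap(\mathcal Z+\mathcal R_{T_0})$. Since $\mathcal D_x\subseteq\mathcal R_x$, its codimension in $\mathcal D_w$, divided by $F$, is
$$d(\mathcal D_w\mid\mathcal Z+\mathcal R_{T_0})\le d\Big(\mathcal D_w\ \Big|\ \mathcal Z+\sum_{x\in T_0}\mathcal D_x\Big).\tag{10}$$

The right side of (10) depends only on the copy of the graph induced on $P$, $T_0$, $u$ and $w$. By Lemma 1(II), we may take its expectation over copies of that graph. There the $k+1$ vertices of $T_0\cup\{w\}$ all have neighborhood $A_R\cup\{u\}$. They can therefore be permuted by automorphisms that fix $P$ and $u$.

All the subspaces $\mathcal D_x$ lie in $\mathcal L_u$. By (9), the right side of (10) has expectation at most $\ell/(k+1)$. Restricting $\partial_{uw}$ to a subspace lowers its rank by at most the codimension of that subspace. Hence $\kappa'\ge\kappa-\ell/(k+1)$.

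Finally, $\partial_{wu}=-\partial_{uw}$, so the same proof applies with left and right interchanged. ∎
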